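\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\fmin}{f_{\min}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\diam}{diam}
\newcommand{\algobox}[1]{\begin{center}\fbox{\parbox{0.96\textwidth}{#1}}\end{center}}

\title{Dynamic sum-of-radii clustering in every metric space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In dynamic sum-of-radii clustering, a changing set of clients must be covered by balls around facilities, and a solution pays for the opening costs and for the radii. Henzinger, Leniowski and Mathieu gave a data structure whose approximation ratio and update time are both exponential in the doubling dimension of the metric.

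We show that no assumption on the metric is needed. For every finite metric space we give a randomized data structure that implicitly maintains a $(3+\eps)$-approximate solution in polylogarithmic expected time per update. The ratio is $2+\eps$ if all points can be opened at the same cost. Both constants are optimal: under the Strong Exponential Time Hypothesis, any smaller ratio requires almost linear time per operation.
\end{abstract}

\section{Introduction}

Many clustering objectives can be maintained quickly and accurately when the data has low dimension. A basic question in dynamic clustering is how much of this survives in high dimension, or in an arbitrary metric. We answer it for the sum-of-radii objective with opening costs.

The static problem has mostly been studied with a bound $k$ on the number of balls. Charikar and Panigrahy~\cite{CP} gave a primal-dual $3$-approximation for the version with opening costs and derived a $3.504$-approximation for $k$ balls. The latter ratio was lowered to $3.389$~\cite{FJ} and then to $3+\eps$~\cite{BERW}. There are approximation schemes that run in quasi-polynomial time~\cite{GKKPV}, or in time exponential only in $k$~\cite{GGY}.

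The dynamic problem with opening costs was introduced by Henzinger, Leniowski and Mathieu~\cite{HLM}. In doubling dimension $\kappa$ they obtain ratio $O(2^{2\kappa})$ with update time $O(2^{6\kappa}\log(W/\fmin))$, where $W$ is the diameter of the space and $\fmin>0$ is the least opening cost. In a general metric on $N$ points, both bounds can be polynomial in $N$. Dynamic set cover~\cite{GKKP} gives a logarithmic ratio, with an update time that grows with the number of facilities. To our knowledge, the best ratio available with polylogarithmic update time is $O(\log N)$, obtained by embedding the metric into a random tree~\cite{FRT}.

Related objectives show the same divide. Facility location has a constant approximation with polylogarithmic update time in bounded doubling dimension~\cite{GHL}, and an approximation of logarithmic ratio through tree embeddings in general metrics~\cite{GKLX}. In high-dimensional Euclidean space, the constant-factor algorithms for $k$-center~\cite{Bateni} and facility location~\cite{BGJQZ} spend time $n^{\delta}$ per update on $n$ clients, and their ratio grows as $\delta$ tends to $0$. For sum-of-radii with $k$ balls in a metric that is not known in advance, Bateni et al.~\cite{Bateni} obtain ratio $13.008+\eps$ with update time $k^{O(1/\eps)}$ times the logarithm of the aspect ratio.

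We work in the model of~\cite{HLM}. A metric space $(V,d)$ with $N$ points, a set $F\subseteq V$ of facilities and their opening costs $f_y$ are given for preprocessing. The set $\Cl\subseteq V$ of clients then undergoes insertions and deletions. A solution opens some facilities $y$ with radii $r_y$ so that their balls cover $\Cl$, and it costs $\sum_y(f_y+r_y)$. Let $\OPT$ be the current minimum cost. A \emph{cost query} asks for an estimate of $\OPT$. A \emph{client query} names a client and asks for a ball of the current solution that contains it. The update sequence is assumed to be independent of the random choices of the algorithm. ``With high probability'' means with probability $1-N^{-a}$, for any constant $a$ fixed in advance.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is a randomized data structure for dynamic sum-of-radii clustering in arbitrary finite metric spaces, with polynomial preprocessing time, in which each update takes expected time $\log^{O_\eps(1)}(N+W/\fmin)$. It maintains a feasible solution $\mathcal S$ and a number $Z$ such that at each timestep, with high probability,
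\[\OPT\le \mathrm{cost}(\mathcal S)\le Z\le(3+\eps)\,\OPT .\]
If $F=V$ and all opening costs are equal, then $3+\eps$ can be replaced by $2+\eps$. A cost query returns $Z$ in constant time, and a client query takes time $\log^{O_\eps(1)}(N+W/\fmin)$.
\end{theorem}

Neither constant can be improved, even with far more time.

\begin{theorem}\label{thm:lower}
Assume the randomized Strong Exponential Time Hypothesis, and let $\eps,\gamma\in(0,1)$. No data structure with polynomial preprocessing time and expected amortized time $O(N^{1-\gamma})$ per operation answers each cost query with a value in $[\OPT,(3-\eps)\OPT]$ with probability $2/3$. If $F=V$ and all opening costs are equal, the same holds with $2-\eps$. Both statements hold already for $W/\fmin=O(1/\eps)$.
\end{theorem}

In normed spaces the points need not be known in advance, and the dependence on the dimension is polynomial.

\begin{corollary}\label{cor:norm}
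Consider at most $n$ clients at a time in $(\mathbb R^D,\ell_p)$, where every point can be opened at the same cost. The guarantees of Theorem~\ref{thm:main} hold with ratio $2+\eps$, with $n$ in place of $N$ in the probability bound, and with expected time $(D\log n)^{O_\eps(1)}$ per operation.
\end{corollary}

In some respects the data structure of~\cite{HLM} remains stronger. It is deterministic, and it lists its solution in time nearly linear in the size of that solution. We represent the solution implicitly, and listing it takes one query per client. Also, the exponent $O_\eps(1)$ is doubly exponential in $1/\eps$. Throughout, we assume unit-cost arithmetic on real numbers and unit-cost sampling of random reals.

In place of a bound on the dimension we use a property of optimal solutions that already underlies~\cite{GKKPV}: the clusters inside a ball of radius $R$ cost $O(R)$ in total, if each costs $O(R)$, because otherwise they could be merged. The optimum thus has \emph{linear growth}, whatever the metric. Theorem~\ref{thm:structure} states the form of this property that we need.

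The algorithm has a preprocessing phase and a dynamic phase. The first (Section~\ref{sc:pre}) groups the scales into \emph{windows}, each spanning a polylogarithmic range, and for each window cuts the space at random into \emph{cells}. The cells are large enough that few clusters are cut, yet by linear growth each holds only polylogarithmically many clusters of the scales of its window. In the second phase (Section~\ref{sc:ds}), every cell receives a weighted sample of the balls produced by the previous window, and replaces some of them by larger balls. An update affects one cell per window. Section~\ref{sc:lower} proves the lower bound.

The main new ingredient is the procedure that compresses a cell. A cell may receive a huge number of balls, almost all lying in a few clusters, and a single stray ball must still be found. We scan the balls once and keep only polylogarithmically many, together with a small set of options for covering the rest. Linear growth guarantees that some combination of options is nearly optimal, and scanning in random order makes the scan cheap to update.

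Several tools are borrowed. Branching on the radius of a ball around an uncovered point comes from parameterized algorithms~\cite{BLS,CXXZ}. Exponentially distributed radii are used as in~\cite{Bartal}, and our bound on the number of pieces of a cluster is analogous to one in~\cite{MPVX}. Maintaining a greedy process in random order comes from dynamic maximal independent sets~\cite{BDHSS,CZ} and was applied to $k$-center in~\cite{Bateni}.

\section{Preprocessing phase}\label{sc:pre}

We scale so that $\fmin=1$, and assume $N\ge2$, $\Cl\ne\emptyset$ and $\eps<1$. It suffices to prove the bounds with $O(\eps)$ in place of $\eps$.

\subsection{Balls centered at clients}

For every $x\in V$ compute $\lambda(x)=\min_{y\in F}(f_y+d(x,y))$. Note that $|\lambda(x)-\lambda(x')|\le d(x,x')$. From now on a \emph{ball} is a pair $(x,\rho)$, and its \emph{price} is $\lambda(x)+\rho$. At this cost we can serve all points within distance $\rho$ of $x$, by opening the minimizing facility $y$ with radius $d(x,y)+\rho$. If several balls use the same facility, keeping the largest radius only lowers the cost.

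We say that $(x,\rho)$ \emph{covers} $(x',\rho')$ if $d(x,x')+\rho'\le\rho$. This relation is transitive. For a nonempty set $K\subseteq V$ let
\[c(K)=\diam(K)+\max_{x\in K}\lambda(x)\in[1,1+2W],\]
and let $\OPT^*$ be the minimum of $\sum_K c(K)$ over all partitions of $\Cl$.

\begin{lemma}\label{lem:relax}
We have $\OPT^*\le3\,\OPT$. If $F=V$ and all opening costs are equal, then $\OPT^*\le2\,\OPT$.
\end{lemma}
\begin{proof}
Assign each client to an optimal ball that contains it. The clients assigned to $y$ have diameter at most $2r_y$, and each has $\lambda\le f_y+r_y$. In the second case $\lambda=f_y$ everywhere.
\end{proof}

Our goal is to cover $\Cl$ by balls of total price $(1+O(\eps))\OPT^*$.

\subsection{Discretization of radii}

Let $M$ be an integer that is sufficiently large in terms of $\eps$, and let $C$ be an integer that is sufficiently large in terms of $M$. Define the constants
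\[\beta=5\ln M,\qquad G=2\beta/\ln\beta,\qquad q=M^3+1,\]
and the parameters
\[\Lambda=\lceil\log_2(N+W)\rceil,\qquad \Gamma=C\Lambda^4,\qquad g=\lceil\log_M\Gamma\rceil,\qquad h=M^3g.\]

\algobox{Choose $\xi$ uniformly from the real interval $[h,2h)$. For each integer $j$ let $R_j=M^{j-\xi}$.}

We call the index $j$ a \emph{stage}. A \emph{standard ball} of stage $j$ has one of the $M$ radii $R_{j-1},2R_{j-1},\dots,R_j$. For $t\ge1$ let $a_t=(t-1)h$. \emph{Window} $t$ consists of the stages $a_t+1,\dots,a_{t+1}$, and its first $g$ stages are called \emph{early}.

The algorithm uses windows $1,\dots,\tau$, where $\tau=O(\Lambda)$ is the least $t$ with $M^{a_t-2h}\ge G(1+2W)$. It uses no stage above $J=\tau h+g$. Since $C$ is large,
\begin{equation}\label{eq:J}
18J^2/\Gamma\le\eps/2 .
\end{equation}

\subsection{Hierarchical decomposition of $V$ into cells}

We use the following standard result~\cite{Bartal,FRT}. For any $\Delta>0$ one can sample in polynomial time a partition of $V$ into parts of diameter at most $\Delta$, such that each fixed set $K$ is \emph{cut} (meets more than one part) with probability $O(\log N)\diam(K)/\Delta$. For $\Delta\ge W$ we take the partition with one part.

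\algobox{For each window $t$, sample such a partition $\mathcal P_t$ with $\Delta=R_{a_{t+1}+g}$.\\
The \emph{cells} of window $t$ are the parts of the common refinement of $\mathcal P_t,\mathcal P_{t+1},\dots$}

Each cell lies in one cell of the next window, and from window $\tau$ on there is a single cell. For a stage $j$ of window $t$, let $d_j(x,y)=d(x,y)$ if $x$ and $y$ share a cell of window $t$, and let $d_j(x,y)=\infty$ otherwise. Each $d_j$ satisfies the triangle inequality, and $d_{j+1}\le d_j$.

\subsection{A reference clustering of linear growth}

This subsection is used only in the analysis. Call a stage $j\ge1$ \emph{admissible} for a set $K$ if
\begin{enumerate}
\item $c(K)\le R_j/G$,
\item $c(K)\le R_{j-1}/G$ in case $j$ is early, and
\item $K$ lies in one cell of the window of $j$.
\end{enumerate}
The \emph{stage of $K$} is the least admissible $j$. It is at most $a_\tau+1$. If $K$ has stage $j$, let
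\[\hat c(K)=(1+\eps)\,e^{\beta c(K)/R_j}\,\bigl(c(K)+83R_{j-1}\bigr).\]
The exponential factor will account for the number of pieces into which the algorithm splits $K$. It is at most $e^{\beta/G}=\sqrt\beta$.

\begin{lemma}\label{lem:shift}
For every fixed set $K$ we have $\E[\hat c(K)]\le(1+O(\eps))\,c(K)$.
\end{lemma}
\begin{proof}
Write $c=c(K)$, and let $j=\lceil\log_M(Gc)+\xi\rceil$ be the least stage satisfying the first condition. Then $u=\ln(R_j/(Gc))$ is uniform in $[0,\ln M)$, and $j$ is early with probability $g/h=M^{-3}$. We bound the contributions of three cases.

Suppose that $K$ has stage $j$. By convexity, $e^{\beta c/R_j}=\exp((\beta/G)e^{-u})\le1+\sqrt\beta e^{-u}$. Also $R_{j-1}=cGe^u/M$. So this case contributes at most $(1+\eps)c$ times
\[\E\Bigl[\bigl(1+\sqrt\beta e^{-u}\bigr)\bigl(1+83Ge^u/M\bigr)\Bigr]\le1+\frac{\sqrt\beta+83G}{\ln M}+\frac{83G\sqrt\beta}{M}.\]
Since $\ln M=\beta/5$ and $G/\ln M=10/\ln\beta$, this is at most $1+\eps$ for large $M$.

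Suppose that $j$ is early and satisfies the third condition. Then $K$ has stage $j+1$, and $\hat c(K)\le2\sqrt\beta(1+83MG)c\le M^2c$. This case contributes at most $c/M$.

In the remaining case $j$ violates the third condition. Let $\mathcal P_t$ be the last partition that cuts $K$. Then $j\le a_{t+1}$, the stage of $K$ is $a_{t+1}+1$, and $\hat c(K)\le MR_{a_{t+1}}$. Given $\xi$, the partition $\mathcal P_t$ cuts $K$ with probability $O(\log N)\,c/(\Gamma R_{a_{t+1}})$. Summing over $t$, this case contributes $O(\tau M\log N)\,c/\Gamma\le\eps c$.
\end{proof}

Given $\xi$ and the cells, fix a partition of $\Cl$ that minimizes $H=\sum_K\hat c(K)$. From now on, \emph{cluster} means a part of this partition. The \emph{halo} of a cluster $K$ of stage $j$ is
\[K^+=\{x\in V: d_j(x,K)\le25R_{j-1}\}.\]
The next theorem collects what we need from this section.

\begin{theorem}\label{thm:structure}
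The clusters have the following properties.
\begin{enumerate}
\item (Cost) $\E[H]\le(1+O(\eps))\OPT^*$.
\item (Growth) For any point $x$ and stage $j$, the clusters $K$ of stage at most $j$ with $d_j(x,K)\le100R_j$ satisfy $\sum_K\hat c(K)\le M^2R_j$. At most $M^3$ of them have stage exactly $j$.
\item (Serving) Let $K$ be a cluster of stage $j$. Then $\diam(K^+)\le c(K)+50R_{j-1}\le R_j$. Every $x\in K^+$ is the center of a standard ball of stage $j$, of price at most $c(K)+81R_{j-1}$, that covers all balls with center in $K^+$ and radius at most $5R_{j-1}$. We call it a \emph{serving ball} of $K$.
\end{enumerate}
\end{theorem}
\begin{proof}
For Cost, apply Lemma~\ref{lem:shift} to the partition that attains $\OPT^*$.

For Growth, let $K'$ be the union of the clusters in question. It lies in one cell of the window of $j$, and $c(K')\le203R_j\le R_{j+1}/G$. So its stage is at most $j+2$, and $\hat c(K')\le2\sqrt\beta(203R_j+83R_{j+1})\le M^2R_j$. Merging the clusters cannot decrease $H$, which gives the bound on the sum. The bound on the number follows because a cluster of stage $j$ has $\hat c(K)\ge R_{j-1}$.

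For Serving, the diameter bound is immediate. Take as radius the least multiple of $R_{j-1}$ that is at least $\diam(K)+55R_{j-1}$. It is at most $\diam(K)+56R_{j-1}\le R_j$. Finally, $\lambda(x)\le\max_K\lambda+25R_{j-1}$.
\end{proof}

\section{Data structure}\label{sc:ds}

We first describe and analyze an offline algorithm, and then show how to maintain its state. The algorithm works with \emph{tokens}. A token $u$ is a ball centered at a client, together with a positive \emph{weight} and a stage $\sigma(u)$. Its radius is at most $5R_{\sigma(u)}$. The position of a token always means the position of its center.

\subsection{Solving the offline problem in one cell}\label{sc:cell}

Fix a cell of window $t$. Its input is a set of tokens in the cell, each of stage at most $a_t+g$ and of weight at least
\[\mu_t=R_{a_t}/\Gamma .\]
We process the input by a \emph{scan}, which keeps few tokens, followed by an \emph{assembly}, which chooses balls.

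The scan uses the stages of window $t$ and also the next $g$ stages, which we call its \emph{guard} stages. The guard stages deal with clusters that are too large for this window. For each stage $j$ of the scan let $T_j=\Gamma^2M^{6(j-a_t)}$, so that
\begin{equation}\label{eq:T}
R_j/T_j\le\mu_t/\Gamma .
\end{equation}

A \emph{region} of stage $j$ has a center $x$ and a \emph{reach} $(3+\min(X/\beta,1))R_j$, where $X$ is an independent exponential variable of mean $1$, drawn when the region is created. The \emph{hull} of the region is the ball $(x,5R_j)$. The \emph{home} at stage $j$ of a point of the cell is the earliest created region of stage $j$ that has the point within its reach, if there is one.

Each region also has a tree of options, in which every node holds a set of standard balls of stage $j$. Initially the tree is a single node holding no ball. A leaf is \emph{live} if it holds fewer than $q$ balls and $j$ is not a guard stage. A leaf covers a token if one of its balls does.

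A token $u$ is \emph{discardable} if it has a home at some stage $j>\sigma(u)$, and every live leaf of that home covers $u$. In particular this holds if that home has no live leaf.

\algobox{\textbf{Scan.} Start with no regions. For each input token $u$ in turn, discard $u$ if it is discardable. Otherwise keep $u$ and do the following.
\begin{enumerate}
\item Let $j^*$ be the lowest stage above $\sigma(u)$ at which $u$ has a home, or $\infty$ if there is none. Mark $u$ permanently as \emph{$j$-free} for each stage $j$ of the scan with $\sigma(u)<j<j^*$.
\item If $j^*<\infty$, add $u$ to the \emph{batch} of that home. If the batch now has $T_{j^*}$ tokens, choose a uniformly random \emph{pivot} from it and empty the batch. Give each live leaf that does not cover the pivot $M$ children. Each child holds the balls of its parent and one of the $M$ standard balls of stage $j^*$ centered at the pivot.
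\item For each $j$ such that $u$ is $j$-free: if at least $T_j$ of the $j$-free tokens lie within distance $R_j$ of $u$, create a region of stage $j$ centered at $u$. These tokens are its \emph{witnesses}.
\end{enumerate}}

\begin{lemma}\label{lem:scan}
The scan has the following properties, for every order of the input.
\begin{enumerate}
\item A discardable token remains discardable.
\item Centers of regions of stage $j$ are more than $3R_j$ apart, so their witness sets are disjoint.
\item A set of diameter at most $R_j$ contains at most $T_j$ of the $j$-free tokens.
\item At most $m=(1+M^q)^h\,\Gamma^2M^{6(h+g)}=\Lambda^{O_\eps(1)}$ tokens are kept.
\end{enumerate}
\end{lemma}
\begin{proof}
A home never changes once it exists, and every new leaf inherits the balls of a live leaf. This gives (1). The center of a new region has no home at its stage, and each reach is at least $3R_j$. This gives (2). When the $T_j$-th $j$-free token of a set of diameter at most $R_j$ arrives, a region is created that reaches the whole set. This gives (3).

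For (4), let $n_j$ be the number of kept tokens with $j^*=j$. It is $0$ for guard stages. The cell has diameter at most $R_{a_{t+1}+g}$, so $n_\infty\le T_{a_{t+1}+g}$ by (3). By (2), there are at most $\sum_{i>j}n_i/T_j$ regions of stage $j$, where the sum includes $i=\infty$.

A tree does not change while a batch is being filled, and each token of the batch is missed by some live leaf. So each full batch causes at least one live leaf to branch. A tree has at most $M^q$ nodes of depth less than $q$, so a region starts at most $M^q$ batches. Hence $n_j\le M^q\sum_{i>j}n_i$, and the total is at most $(1+M^q)^hn_\infty$. This is $\Lambda^{O_\eps(1)}$ because $h=O_\eps(\log\Gamma)$.
\end{proof}

The assembly arranges the kept tokens and the regions of non-guard stages into a forest. Each node has a \emph{solution}, which is a set of tokens, and a \emph{value}, which is the total weight of its solution. The solution of a token is the token itself. To cover a node means to cover its ball if it is a token, and its hull if it is a region. A ball bought by a region becomes a new token, whose stage is that of the region and whose weight is the price of the ball.

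\algobox{\textbf{Assembly.} Initially the roots are the kept tokens. For $j=a_t+1,\dots,a_{t+1}$, perform \emph{step $j$}:
\begin{enumerate}
\item Call a root \emph{homeless} if its stage is below $j$ and its center has no home at stage $j$. While there is a homeless root such that the homeless roots within distance $R_j$ of it have total value at least $R_{j-1}$, create a region of stage $j$ at its center. These roots are the witnesses of the region.
\item Make each root of stage below $j$ a child of its home at stage $j$, if it has one.
\item Make each region of stage $j$ a root. Its solution is the cheapest of the following.
\begin{itemize}
\item Buy the hull.
\item Buy the balls of one live leaf, and at most $q$ further standard balls of stage $j$ centered at children. Add the solutions of all children that these balls do not cover.
\end{itemize}
\end{enumerate}
The \emph{chosen} balls of the cell are the new tokens in the solutions of the final roots, together with the hulls of all guard regions, which are bought as well. The \emph{output} consists of the chosen balls and of the kept tokens that no chosen ball covers.}

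Lemma~\ref{lem:scan}(2) continues to hold, with the same proof, when the regions created by the assembly are included. Since $4R_j+5R_{j-1}\le5R_j$, the hull of a region covers its children and all tokens of lower stage whose home it is. For the same reason, the solution of a node of stage $j$ lies within distance $5R_j$ of its center. The forest has $O(mJ^2)$ nodes and $q$ is a constant, so exhaustive search performs the assembly in time $\Lambda^{O_\eps(1)}$.

\begin{lemma}\label{lem:feasible}
Every input token that is not covered by a chosen ball is kept and belongs to the solution of a final root.
\end{lemma}
\begin{proof}
By induction from the roots downward, every node either is covered by a chosen ball or has its solution included in that of its root. This proves the claim for kept tokens.

Let $u$ be discarded because of a region $Y$. The hull of $Y$ covers $u$, and by Lemma~\ref{lem:scan}(1) so does every leaf of $Y$ that is live at the end. If $Y$ is a guard region, its hull is chosen. Otherwise the hull of $Y$ is covered by a chosen ball, or the solution of $Y$ is used, and that solution contains the hull or a live leaf. In all cases a chosen ball covers $u$.
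\end{proof}

\subsection{Combining the windows}

\algobox{The output of window $0$ has, for each client $x$, the token $(x,0)$ of stage $0$ and weight $\lambda(x)$.\\
For $t=1,\dots,\tau$:
\begin{itemize}
\item \emph{Thin} the output of window $t-1$. Independently, each token of weight $w<\mu_t$ survives with probability $w/\mu_t$ and then gets weight $\mu_t$. All other tokens survive unchanged.
\item In each cell of window $t$, scan the surviving tokens in random order and run the assembly. Let $\omega_t$ be the total weight of the outputs of these cells.
\end{itemize}}

Thinning only hides a ball from later windows. The ball stays in the actual solution unless a larger ball covers it. To make this precise, regard the balls $(x,0)$ of the clients as chosen in window $0$. A ball chosen in window $t$ \emph{dominates} a ball chosen in an earlier window if it covers that ball and their centers share a cell of window $t$. Domination is transitive, because the cells are nested.

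Let $\mathcal S_t$ consist of the balls chosen in windows $0,\dots,t$ that are not dominated by any ball chosen in these windows. By transitivity, $\mathcal S_t$ covers all clients. Its price is controlled by
\[Z_t=(1+\eps)(\omega_t+\eps R_{a_t}).\]

\begin{lemma}\label{lem:thin}
With high probability, for every $t\in\{1,\dots,\tau\}$ the price of $\mathcal S_t$ is at most $Z_t$.
\end{lemma}
\begin{proof}
Let $\delta=\eps/(4\tau)$. Condition on everything that happens before the thinning in window $i$. A ball that might be chosen later is specified by its center, window and radius, so there are at most $N\tau J(M+1)$ possibilities. Fix a set $\mathcal B$ of such balls, from windows $i$ and above. Let $X$ and $X'$ be the weights, before and after this thinning, of the tokens that no member of $\mathcal B$ would dominate.

The weight $w'$ of a token after thinning is deterministic or lies in $[0,\mu_i]$, and its mean is the old weight $w$. With $\theta=\delta/\mu_i$ this gives $\E[e^{-\theta w'}]\le e^{-\theta(1-\delta)w}$. Therefore
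\[\Pr\bigl[X'<(1-\delta)X-\mu_iz/\delta\bigr]\le e^{-z}.\]
Take $z=O_\eps(\Lambda)(|\mathcal B|+1)$ and a union bound over $i$ and $\mathcal B$. By the choice of $\Gamma$, with high probability all $i$ and $\mathcal B$ satisfy
\begin{equation}\label{eq:thin}
X'\ge(1-\delta)X-\delta R_{a_i}(|\mathcal B|+1).
\end{equation}

Now fix $t$. Let $P_i$ be the price of the members of $\mathcal S_t$ chosen in window $i$, and let $P=\sum_iP_i$. Let $\mathcal B_i$ consist of the members chosen in windows $i$ and above, and let $X_i,X_i'$ be the corresponding weights in window $i$. Each member of $\mathcal B_i$ has radius at least $R_{a_i}$, so $R_{a_i}|\mathcal B_i|\le P$.

By transitivity, a token counted in $X_i'$ is not covered by a chosen ball of its cell in window $i$. By Lemma~\ref{lem:feasible} it is output. Setting $X_{t+1}=\omega_t$, we obtain from \eqref{eq:thin} that
\[X_{i+1}\ge X_i'+P_i\ge(1-\delta)X_i+P_i-\delta(P+R_{a_t})\qquad(1\le i\le t).\]
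Since $X_1\ge P_0$, it follows that $\omega_t\ge(1-2\tau\delta)P-\tau\delta R_{a_t}$, and hence $P\le Z_t$.
\end{proof}

\subsection{The approximation guarantee}

We now show that some $Z_t$ is close to $H$. Throughout this subsection $\xi$ and the cells are fixed, and hence so are the clusters.

Near a large cluster, the solution built at low stages can be very expensive. This is harmless, because a serving ball will later cover it. So we count only the weight that lies away from larger clusters. Call a point $x$ \emph{$j$-exposed} if
\[d_i(x,K)>20R_j\quad\text{for every cluster $K$ of stage $i>j$,}\]
and \emph{$j$-clear} if the same holds with $15R_j$. A $j$-clear client belongs to a cluster of stage at most $j$, so it has $\lambda\le R_j$. Thus a region of stage $j$ with a $j$-clear center has a hull of price at most $6R_j$.

Let $L_j$ be the union, over all cells, of the solutions of the roots of stage at most $j$ just after step $j$. Let $L_0$ be the output of window $0$. For $U\subseteq V$ define
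\begin{align*}
\Phi_j(U)&=\E\bigl[\text{total weight of the $j$-exposed tokens of $L_j$ in $U$}\bigr],\\
\Psi_j(U)&=\textstyle\sum\bigl\{\hat c(K): K\text{ is a cluster of stage at most $j$ with }d_j(U,K)\le30R_j\bigr\}.
\end{align*}

The \emph{entry level} of a kept token $u$ of window $t$ is $\ell=\max(\sigma(u),a_t)$. We call $u$ a \emph{background} token if it is $\ell$-exposed. Then
\begin{equation}\label{eq:background}
\E\bigl[\text{total weight of the background tokens of entry level $\ell$ in $U$}\bigr]\le\Phi_\ell(U).
\end{equation}
Indeed, $\ell$ determines $t$. If $\ell>a_t$, these tokens are still roots after step $\ell$, so they belong to $L_\ell$. If $\ell=a_t$, then by Lemma~\ref{lem:feasible} they arise from tokens of $L_\ell$ by thinning, which preserves expected weights.

Call a region of stage $j$ \emph{spurious} if it was created by a scan and at least $T_j/2$ of its witnesses are background tokens. The next lemma says that, apart from background tokens, a scan at stage $j$ is driven almost entirely by the clusters of stage $j$.

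\begin{lemma}\label{lem:stray}
Let $Y$ be a region of stage $j$ with a $j$-clear center, created by a scan. Call a witness of $Y$, or a token added to a batch of $Y$, \emph{stray} unless it is a background token, or $Y$ is not a guard region and the token lies in the halo of a cluster of stage $j$. Then $Y$ has at most $T_j/M^2$ stray tokens.

Consequently, if $Y$ is not spurious, then it is not a guard region, and its center is within distance $R_j$ of the halo of a cluster of stage $j$ in its cell.
\end{lemma}
\begin{proof}
Let $x$ be the center of $Y$, and let $t$ be the window of the scan. A stray token $u$ is within distance $4R_j$ of $x$ and has entry level $\ell<j$. It is $i$-free for all $i$ with $\ell<i<j$. Since $u$ is not a background token, some cluster $K$ of stage $i>\ell$ has $d_i(u,K)\le20R_\ell$. So $u\in K^+$ and $d_i(x,K)\le5R_j$. As $x$ is $j$-clear, we have $i\le j$. Assign $u$ to $K$.

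If $i<j$, the tokens assigned to $K$ are $i$-free, and by Lemma~\ref{lem:scan}(3) there are at most $T_i$ of them.

If $i=j$, then $j$ is a guard stage, because $u$ is stray. So $j$ is early, $c(K)\le R_{j-1}/G$, and $\ell\le a_t+g\le j-2$. The tokens assigned to $K$ are $(j-1)$-free and form a set of diameter at most $R_{j-1}/G+40R_{j-2}\le R_{j-1}$. There are at most $T_{j-1}$ of them.

The ratio $T_i/R_{i-1}$ increases with $i$, and $\hat c(K)\ge R_{i-1}$. So in both cases $K$ is assigned at most $\hat c(K)\,T_{j-1}/R_{j-2}$ tokens. By Growth, the total is at most $M^4T_{j-1}=T_j/M^2$.

If $Y$ is not spurious, then one of its at least $T_j$ witnesses is neither a background token nor stray. This gives the last claim.
\end{proof}

The following lemma is the core of the analysis. Each cluster pays at its own stage, and every later stage increases what has been paid by a factor of only $1+18J/\Gamma$.

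\begin{lemma}\label{lem:main}
For all $0\le j\le\tau h$ and $U\subseteq V$,
\[\Phi_j(U)\le(1+18J/\Gamma)^j\,\Psi_j(U)\le(1+\eps)\Psi_j(U).\]
\end{lemma}
\begin{proof}
The second inequality follows from \eqref{eq:J}. We prove the first by induction on $j$, for all $U$ at once. Every client is in a cluster of positive stage, so $\Phi_0=0$.

Let $j\ge1$. Distances below refer to $d_j$, and a \emph{$j$-halo} is the halo of a cluster of stage $j$. The \emph{old roots} are the roots of stage below $j$ just before step $j$. The \emph{old weight} in a set is the weight of the $(j-1)$-exposed tokens in that set that belong to solutions of old roots. Its expectation is at most $\Phi_{j-1}$ of the set. This holds by definition, or by \eqref{eq:background} if $j$ is the first stage of its window. We will use the following observation.
\begin{quote}
$(*)$ If an old root is within distance $4R_j$ of a $j$-clear point and lies in no $j$-halo, then all tokens of its solution are $(j-1)$-exposed.
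\end{quote}
Indeed, these tokens are within distance $5R_{j-1}$ of the root. So they are farther than $20R_{j-1}$ from the clusters of stage $j$, and farther than $10R_j$ (in $d_i$) from the clusters of stage $i>j$.

\medskip\noindent\emph{The number of pieces of a cluster.}
Call a region of stage $j$ \emph{regular} if its center is $j$-clear and it is not spurious. This is determined before its reach is drawn. By Lemma~\ref{lem:stray}, no guard region is regular. For a cluster $K$ of stage $j$, let $p(K)$ be the number of regular regions that are the home of some point of $K^+$. We claim that
\begin{equation}\label{eq:pieces}
\E[p(K)]\le(1+\eps)\,e^{\beta c(K)/R_j}.
\end{equation}

Let $\nu$ be the number of regular regions centered within distance $4R_j$ of $K^+$. Centers in a cell are more than $3R_j$ apart, so each $j$-halo has at most one regular center within distance $R_j$. By Growth, at most $M^3$ of the $\nu$ regions are this close to a $j$-halo. By Lemma~\ref{lem:stray}, the others were created by the assembly. By $(*)$, each of them has witnesses carrying old weight at least $R_{j-1}$. These witness sets are disjoint, and all this weight is within distance $7R_j$ of a fixed point of $K$. By induction and Growth, its expectation is at most $2M^2R_j$. Hence $\E[\nu]\le3M^3$.

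Let $r=c(K)+50R_{j-1}\ge\diam(K^+)$. Consider one of the $\nu$ regions at the moment of its creation. Let $b$ be the distance from its center to $K^+$, and let $\rho$ be its reach. The variable $\rho^\circ=(3+X/\beta)R_j$ is at least $\rho$ and differs from $\rho$ with probability $e^{-\beta}$. So, conditionally on the past,
\[\Pr[\rho\ge b]\le\Pr[\rho^\circ\ge b]\le e^{\beta r/R_j}\Pr[\rho^\circ\ge b+r]\le e^{\beta r/R_j}\bigl(\Pr[\rho\ge b+r]+e^{-\beta}\bigr).\]
Sum this over the regions in order of creation, up to and including the first one with $\rho\ge b+r$. That region reaches all of $K^+$, so no later region counts in $p(K)$. We obtain
\[\E[p(K)]\le e^{\beta r/R_j}\bigl(1+e^{-\beta}\E[\nu]\bigr)\le e^{\beta c(K)/R_j}\,e^{50\beta/M}\,(1+3M^{-2}),\]
which gives \eqref{eq:pieces}.

\medskip\noindent\emph{The values of the roots.}
A root that contributes to $\Phi_j(U)$ is $j$-clear and within distance $5R_j$ of $U$. We bound the total value of all such roots of stage at most $j$. Let $U'$ be the set of points within distance $10R_j$ of $U$. All tokens charged below lie in $U'$, and all clusters charged below have stage $j$ and are counted in $\Psi_j(U)$. There are four kinds of roots.

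\emph{(a) Old roots that remain homeless.} A $j$-halo has diameter at most $R_j$, and the loop in step $j$ has ended. So the homeless roots in any one $j$-halo have total value less than $R_{j-1}$, which we charge to its cluster. By $(*)$, the value of each other homeless root is old weight.

\emph{(b) Spurious regions, and kept tokens of stage $j$.} A kept token of stage $j$ is the hull of a guard region of the previous window, and that region is spurious by Lemma~\ref{lem:stray}. In both cases the value is at most $6R_j$. We spread it over the at least $T_j/2$ background witnesses. By \eqref{eq:T}, applied in the scan that created the region, each witness pays at most $12/\Gamma$ times its weight.

\emph{(c) Regular regions with a pivot that lies in no $j$-halo.} The value is again at most $6R_j$, and such a pivot is a background token or stray. Each token of a full batch becomes the pivot with probability $1/T_j$. So, in expectation, it suffices to charge $6R_j/T_j$ to every background or stray token that is added to a batch. A background token then pays at most $6/\Gamma$ times its weight. By Lemma~\ref{lem:stray}, the stray tokens of a region pay at most $6R_j/M^2\le R_{j-1}$ together. We pass this amount to a cluster whose halo is within distance $R_j$ of the center. As noted above, each cluster is charged by at most one region.

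\emph{(d) All other regular regions.} Let $Y$ be such a region. Let $\mathcal K$ be the set of clusters $K$ of stage $j$ such that $Y$ is the home of a point of $K^+$. By Growth, $|\mathcal K|\le M^3<q$. We follow the scan and maintain a leaf of $Y$ whose balls are serving balls of distinct members of $\mathcal K$. Such a leaf is live. When our leaf branches, the pivot lies in $K^+$ for some $K\in\mathcal K$ and is not covered by the leaf. So the leaf has no serving ball of $K$ yet, and we move to the child that adds one.

Take the final leaf. For each remaining $K\in\mathcal K$ whose halo contains a child of $Y$, add a serving ball centered at such a child. This is one of the options of the assembly, and it covers all children that lie in $j$-halos. By $(*)$, the value of $Y$ is at most $\sum_{K\in\mathcal K}(c(K)+81R_{j-1})$ plus the old weight of its children.

\medskip\noindent\emph{Summing up.}
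By \eqref{eq:pieces}, the expected charge of a cluster $K$ is at most
\[\E[p(K)]\,\bigl(c(K)+81R_{j-1}\bigr)+2R_{j-1}\le\hat c(K).\]
Old weight is counted at most once. A background token is charged at most once in (b) and once in (c), and only if its entry level is below $j$. With \eqref{eq:background} this gives
\[\Phi_j(U)\le\Phi_{j-1}(U')+\frac{18}{\Gamma}\sum_{i<j}\Phi_i(U')+\sum_{\substack{K\text{ of stage }j\\ d_j(U,K)\le30R_j}}\hat c(K).\]
For $i<j$, each cluster counted in $\Psi_i(U')$ has stage below $j$, and it is counted in $\Psi_j(U)$ because $10R_j+30R_i\le30R_j$. The induction hypothesis completes the proof.
\end{proof}

\begin{lemma}\label{lem:estimate}
Over all random choices, including $\xi$ and the cells, $\E[\min_tZ_t]\le(1+O(\eps))\OPT^*$.
\end{lemma}
\begin{proof}
Fix $\xi$ and the cells. Let $t\le\tau$ be the window of the highest stage of any cluster. Then $R_{a_t}\le H$. For $j\ge a_{t+1}$, every point is $j$-exposed and $j$-clear.

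The output of window $t$ consists of tokens of $L_{a_{t+1}}$ and hulls of guard regions. By Lemma~\ref{lem:main}, the former have expected weight at most $(1+\eps)H$. All guard regions of window $t$ are spurious by Lemma~\ref{lem:stray}. We charge their hulls as in case (b), once for each of the $g$ guard stages. By \eqref{eq:background} and \eqref{eq:J}, their expected price is at most $(12gJ/\Gamma)(1+\eps)H\le\eps H$. So $\E[Z_t]\le(1+O(\eps))H$, and the Cost property of Theorem~\ref{thm:structure} finishes the proof.
\end{proof}

\subsection{The dynamic data structure}

It remains to maintain the offline algorithm under updates. When a token is inserted into a cell, it receives a uniformly random \emph{time} in $[0,1]$, which determines its place in the scan. It also receives private random numbers, which supply any reach or pivot drawn while it is processed. Each nonempty cell stores
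\begin{enumerate}
\item its kept tokens in order of time, each with a copy of the state of the scan just after it;
\item for each kept token, a list of the later tokens that first become discardable just after it; and
\item its chosen balls and its output.
\end{enumerate}
Discarded tokens do not affect the state, so a state has size $\Lambda^{O_\eps(1)}$.

\begin{lemma}\label{lem:update}
Suppose that tokens are inserted into and deleted from a cell independently of their times and private random numbers. Then the scan can be maintained in expected time $\Lambda^{O_\eps(1)}$ per operation.
\end{lemma}
\begin{proof}
Let $v$ be the token inserted or deleted, and let $s$ be its time. Let $A$ be the set of tokens later than $s$ that are not discardable just before time $s$. These are the kept tokens later than $s$, and the members of the lists of kept tokens with time at least $s$. By Lemma~\ref{lem:scan}(1), all other later tokens are discarded both before and after the operation, and they stay in their lists.

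So we restore the state just before $s$ and scan $A$ again, preceded by $v$ in the case of an insertion. We use the stored states to put each token discarded in this process into the right list. A deleted token is removed from its list. All this takes time $(|A|+1)\Lambda^{O_\eps(1)}$.

To bound $\E|A|$, consider the scan of the $n$ tokens other than $v$. Let $A_i$ be the set of unscanned tokens that are not discardable after $i$ tokens have been scanned. Given the scan so far, the next token is uniform among the remaining $n-i$, so it is kept with probability $|A_i|/(n-i)$. By Lemma~\ref{lem:scan}(4), $\sum_i\E|A_i|\le nm$. Finally, $A=A_i$ for an independent and uniform $i\in\{0,\dots,n\}$. Hence $\E|A|\le m$.
\end{proof}

\algobox{\textbf{Update.} When a client $x$ arrives or departs, insert or delete its token in window $1$. (Since $\mu_1<1$, this token always survives thinning.) For $t=1,\dots,\tau$, in the cell of window $t$ that contains $x$:
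\begin{itemize}
\item Run the assembly again with fresh randomness, and update $\omega_t$.
\item If $t<\tau$, delete from the enclosing cell of window $t+1$ all tokens that came from the old output. Thin the new output with fresh randomness, and insert the survivors into that cell.
\end{itemize}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The output of a cell always has size $\Lambda^{O_\eps(1)}$, however much its input has changed. So each window sees $\Lambda^{O_\eps(1)}$ token operations per update. These operations depend only on the client updates, the preprocessing, the earlier windows and the thinning. Thus Lemma~\ref{lem:update} applies, and the expected update time is $\Lambda^{O_\eps(1)}$. For the same reason, at each fixed timestep the random choices in use in a window are independent of its input. The state is therefore distributed as a run of the offline algorithm on the current clients.

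We run $O(\eps^{-1}\log N)$ independent copies, each with its own preprocessing. After each update we find the least $Z_t$ over all copies and windows. We let $Z$ be this number and $\mathcal S$ the corresponding $\mathcal S_t$. By Lemma~\ref{lem:thin}, $\mathrm{cost}(\mathcal S)\le Z$ with high probability. By Markov's inequality, in each copy $\min_tZ_t$ is at most $1+\eps$ times its expectation with probability at least $\eps/2$. So by Lemma~\ref{lem:estimate}, $Z\le(1+O(\eps))\OPT^*$ with high probability. Lemma~\ref{lem:relax} gives the two ratios.

To answer a client query for $x$, start with the ball $(x,0)$ and go through windows $1,\dots,t$ of the selected copy. Whenever a chosen ball in the cell of $x$ covers the current ball, make it the current ball. The last ball contains $x$ and is not dominated, so it belongs to $\mathcal S_t$. We return its facility and the corresponding radius.
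\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:norm}]
After scaling, $\lambda=1$ everywhere and $\OPT^*\le n$. A randomly shifted grid of side $\Delta/D$ has parts of diameter at most $\Delta$, and it cuts a set $K$ with probability at most $D^2\diam(K)/\Delta$. First apply such a grid with $\Delta=W:=D^2n^{O(1)}$. With high probability it cuts no part of the partition that attains $\OPT^*$. Run a separate data structure in each nonempty part of this grid, and maintain the sum of their estimates.

Inside a part, use shifted grids for the partitions $\mathcal P_t$, and set $\Lambda=D+\lceil\log_2(n+W)\rceil$. The cells of a client can be computed when it arrives. The size of $V$ entered the approximation guarantee in two places. In Lemma~\ref{lem:shift}, the factor $O(\log N)$ becomes $D^2$, and $\tau MD^2/\Gamma\le\eps$ still holds. In Lemma~\ref{lem:thin}, only the at most $n$ current clients can be centers. The rest of the proof is unchanged.
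\end{proof}

\section{Lower bound}\label{sc:lower}

In the Orthogonal Vectors problem we are given two families $\mathcal A,\mathcal B$ of $n$ nonempty subsets of $\{1,\dots,D\}$, and we ask whether some $a\in\mathcal A$ and $b\in\mathcal B$ are disjoint. Under the randomized Strong Exponential Time Hypothesis, there is no $\delta>0$ for which this can be decided with bounded error in time $n^{2-\delta}D^{O(1)}$~\cite{Williams}. To allow for polynomial preprocessing we use the standard device of unbalanced instances, as in~\cite{AV}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For a nonempty $\mathcal A'\subseteq\mathcal A$, build a space with a facility of opening cost $f=\eps/3$ for each $a\in\mathcal A'$, and a point for each pair $(i,j)\in\{1,\dots,D\}^2$. The distance between $a$ and $(i,j)$ is $1$ if $i,j\notin a$, and $3$ otherwise. All other distances between distinct points are $2$. This is a metric. To test a set $b\in\mathcal B$, insert the pairs of $b\times b$ as clients, ask a cost query, and delete them.

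If some $a\in\mathcal A'$ is disjoint from $b$, then $\OPT\le1+f$. Suppose that none is. For any $a,a'\in\mathcal A'$, pick $i\in a\cap b$ and $j\in a'\cap b$. The client $(i,j)$ is at distance $3$ from both $a$ and $a'$. A solution of cost below $3$ has at most two balls of radius at least $1$, and none of radius $3$ or more, so it misses a client. Hence $\OPT\ge3>(3-\eps)(1+f)$, and the query tells the two cases apart.

For the second statement, replace each pair by $\lceil2/f\rceil$ copies at mutual distance $2$, and make every point a facility of cost $f$. The first case still has $\OPT\le1+f$. In the second case, consider a solution of cost below $2$. At most one of its balls has radius at least $1$, so for some pair of $b\times b$, no copy is covered by a ball centered in $\mathcal A'$. Every other ball contains at most one client. So at least $2/f$ facilities are open, a contradiction. Hence $\OPT\ge2>(2-\eps)(1+f)$.

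Suppose that preprocessing takes time $O(N^k)$ with $k\ge1$. Split $\mathcal A$ into groups $\mathcal A'$ of size about $n^{1/k}$, so that $N=O(n^{1/k}+D^2)$, and test every $b$ against every group. The expected total time is
\[O\bigl(n^{1-1/k}\,(N^k+nD^2N^{1-\gamma})\bigr)+n^{2-1/k}D^{O(1)}\le n^{2-\gamma/k}D^{O(1)},\]
where the second term accounts for writing down the metrics (we may assume $k\ge2$). Taking the majority of $O(\log n)$ independent runs for each test makes all answers correct with high probability. This contradicts the hypothesis.
\end{proof}

\end{document}
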